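\documentclass[amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{An exact criterion for stable photon orbits in nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which theories of nonlinear electrodynamics (NLED) have a static spherical black hole with a stable photon orbit outside the horizon. The answer is one necessary and sufficient inequality that involves only the Lagrangian. It holds for either polarization and any ratio of electric to magnetic charge, provided the energy density is convex, as it is in every causal theory. It implies that each black hole has exactly one photon sphere, which is unstable, if the squared refractive index is a nondecreasing convex function of the field strength. This convexity condition is sharp, and it covers the Born-Infeld, power-law and Ayon-Beato-Garcia black holes. In Kruglov's generalized Born-Infeld model with exponent $q>0$, we prove that stable orbits occur exactly for $1/2<q<q_*$, where $2/3<q_*\le7/10$. The same orbits occur in a duality-invariant theory that is causal in all backgrounds.
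\end{abstract}

\maketitle

\section{Introduction}

Light can circle a static black hole at the radii where its effective potential is stationary. The Schwarzschild and Reissner-Nordstr\"om (RN) black holes have one such {\it photon sphere} in their exterior, and it is unstable. The extremal RN potential also has a minimum, but it lies on the horizon~\cite{Pradhan,Khoo}. A minimum strictly outside the horizon would confine an open family of rays, and such trapping is associated with very slow decay of waves~\cite{Keir}.

In nonlinear electrodynamics (NLED) the field of the black hole acts as a refracting medium, and each polarization follows the null geodesics of an effective metric~\cite{Novello}. Habibina and Ramadhan~\cite{HR} proposed that this refraction can produce stable orbits outside the horizon. They examined Kruglov's generalized Born-Infeld (BI) model~\cite{Kruglov}, the power-law model~\cite{HM} and the Ayon-Beato-Garcia (ABG) model~\cite{ABG}. From plots at selected parameters they reported stable orbits for the Kruglov exponents $q=1/4$ and $q=1/2$, and for the ABG black hole.

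Later work has treated particular models or particular geometries. Stable orbits in the Kruglov model were studied again numerically in~\cite{RFWS}. In contrast with~\cite{HR}, the parameter survey of Guo {\it et al.}~\cite{Guo} found only one photon sphere for the BI and ABG black holes. Stable light rings also occur when the metric function is not monotonic~\cite{Liu,Croney}. That requires a violation of the strong energy condition~\cite{CGP}, which causality forbids~\cite{RTbh}. The closest analytic work is that of Guzm\'an~\cite{Guzman}, who holds the metric fixed to be an equal-charge RN-AdS dyon and varies the Lagrangian. On that geometry he gives a sufficient condition for a unique photon sphere, and he constructs Lagrangians, causal on the background, with arbitrarily many stable ones. We know of no earlier test that decides, for a given NLED, whether any of its black holes has a stable photon orbit.

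Theorem~\ref{thm:crit} below is such a test. It rests on the observation that the existence of a horizon below a given radius is equivalent to an integral inequality between local quantities at that radius. Theorem~\ref{thm:convex} deduces a sharp no-go condition on the refractive index. Theorem~\ref{thm:kruglov} classifies the Kruglov models. The mechanism proposed in~\cite{HR} does operate in that family, although not at the exponents reported there.

Section~\ref{sec:overview} fixes the setting and Section~\ref{sec:null} derives the general results. Sections~\ref{sec:gbi}--\ref{sec:abg} apply them to the three models, and Section~\ref{sec:concl} concludes.

\section{Overview of NLED}
\label{sec:overview}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa^2}+\cL(\cF,\cG)\right],\qquad
\cF=\tfrac14F_{\mu\nu}F^{\mu\nu},\quad \cG=\tfrac14F_{\mu\nu}\tilde F^{\mu\nu}.
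\end{equation}
For a static spherical solution with charges $(Q_e,Q_m)$, the electric displacement is $Q_e/r^2$ and the magnetic induction is $Q_m/r^2$. We fix the direction of the vector $(Q_e,Q_m)$, denote its length by $Q>0$, and call
\begin{equation}
B=Q/r^2
\end{equation}
the field strength. The energy density is then a function $\rho(B)$ that depends only on the theory. For magnetic charge, $\rho(B)=-\cL(B^2/2,0)$. The Einstein equations reduce to~\cite{RTbh}
\begin{equation}
\label{einstein}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
\frac{d(rf)}{dr}=1-\kappa^2Q\,w(B),\qquad w\equiv\frac{\rho}{B}.
\end{equation}

In a background of parallel fields, each polarization travels at unit speed along the field. Its squared speed across the field is some function $1/N(B)$~\cite{RTborn}. Thus $N$ is the squared transverse refractive index, and the effective metric is conformal to
\begin{equation}
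\label{eff}
ds^2_{\rm eff}=-fdt^2+\frac{dr^2}{f}+N(B)\,r^2d\Omega^2 .
\end{equation}
For magnetic charge, with $\cL$ even in $\cG$, the two polarizations have~\cite{Novello,RTborn}
\begin{equation}
\label{indices}
N_1=\left(1+\frac{2\cF\cL_{\cF\cF}}{\cL_\cF}\right)^{-1}=\frac{\rho'}{B\rho''},\qquad
N_2=1-\frac{2\cF\cL_{\cG\cG}}{\cL_\cF}.
\end{equation}
A prime denotes the derivative of a function with respect to its argument.

If $\cL=\cL(\cF)$, then $N_2=1$. A duality-invariant theory obeys $\cL_\cF^2-2(\cF/\cG)\cL_\cF\cL_\cG-\cL_\cG^2=1$~\cite{RTborn}, and the limit $\cG\to0$ gives
\begin{equation}
\label{selfdual}
N_2=\cL_\cF^{-2}=(B/\rho')^2 .
\end{equation}
In such a theory a duality rotation shows that $\rho$, $N_1$ and $N_2$ are the same for every charge ratio.

We treat one polarization at a time and make the following assumption.
\begin{quote}
{\bf (H)} On an interval $0<B<B_{\max}\le\infty$, the functions $\rho$ and $N$ are $C^2$, with $\rho''>0$ and $N>0$. As $B\to0$, $\rho$ and $\rho'$ tend to zero and $N$ has a finite positive limit.
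\end{quote}
For a magnetic solution with $\cL_\cF<0$, the condition $\rho''>0$ says only that $N_1>0$, so that the effective metric is Lorentzian. For a general dyon, causality means $1\le N<\infty$ for both polarizations. It implies that the energy density has a positive definite Hessian as a function of displacement and induction (Theorem 2 of~\cite{Guzman}), and hence that $\rho''>0$. So (H) holds in every smooth causal theory with a Maxwell limit. It also allows superluminal models.

By a {\it black hole} we mean a solution of~\eqref{einstein} with $f(r_h)=0$ at some $r_h>0$, with $f>0$ for $r>r_h$, and with $Q/r_h^2<B_{\max}$. It is extremal if $f'(r_h)=0$. Since $w\to0$ as $B\to0$, we have $f\to1$ at infinity.

\section{Null Geodesics}
\label{sec:null}

\subsection{Circular Orbits}

An equatorial null geodesic of~\eqref{eff}, with energy $\mathbb{E}$ and angular momentum $\mathbb{L}$, obeys
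\begin{equation}
\label{radial}
\left(\frac{dr}{d\lambda}\right)^2+\mathbb{L}^2V=\mathbb{E}^2,\qquad V(r)=\frac{f}{Nr^2}.
\end{equation}
A photon sphere is a critical point of $V$ in $r>r_h$. We call it stable if $V''>0$ and unstable if $V''<0$. The potential is positive in the exterior and tends to zero at both ends. Hence a photon sphere always exists, and there is exactly one if all of them are unstable.

Let a dot denote $r\,d/dr$, which acts on functions of $B$ as $-2B\,d/dB$. We introduce two functions that depend only on the theory,
\begin{equation}
\label{ks}
k(B)=\frac{2BN'}{N},\qquad s(B)=-2Bk'=-k(2-k)-\frac{4B^2N''}{N},
\end{equation}
and three that depend on the solution,
\begin{equation}
u=1-\kappa^2Qw,\qquad y=\frac{\dot f}{f},\qquad z=\frac{\dot u}{u}.
\end{equation}
Equation~\eqref{einstein} reads $u=f(1+y)$. Its logarithmic derivative gives $\dot y=-(1+y)(y-z)$. Since $\dot V/V=y-2+k$ and $\dot k=s$, at a photon sphere we have
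\begin{equation}
\label{circ}
y=2-k,\qquad \frac{r^2V''}{V}=s-(1+y)(y-z).
\end{equation}
Once the field strength at the orbit is given, $z$ is the only free quantity in~\eqref{circ}. It remains to find which values of $z$ a black hole can supply.

\subsection{The Horizon Condition}

Strict convexity and $\rho(0)=0$ give
\begin{equation}
P(B)\equiv Bw'=\rho'-\rho/B>0 .
\end{equation}
Hence $u$ increases strictly with $r$, which is the property that limits causal theories to two horizons~\cite{Hale,RTbh}. On a black hole $u(r_h)=r_hf'(r_h)\ge0$. Therefore $u>0$, $z>0$ and $1+y>0$ in the exterior.

Conversely, any data $B\in(0,B_{\max})$, $z>0$, $y>-1$ determine exactly one solution of~\eqref{einstein} and one radius in it. Indeed $\dot u=2\kappa^2QP$, so
\begin{equation}
\label{data}
\kappa^2Q=\frac{z}{2P+zw},\qquad r=\sqrt{Q/B},\qquad u(r)=\frac{2P}{2P+zw},\qquad f(r)=\frac{u(r)}{1+y}.
\end{equation}
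To decide whether this solution has a horizon, put $t_0=\sqrt{B/B_{\max}}$ and define, for $t_0<t\le1$ and $z\ge0$,
\begin{equation}
\label{Phi}
g_B(t)=\frac{w(B/t^2)-w(B)}{2P(B)},\qquad
\Phi_B(z)=\int_{t_0}^1\big[1-z\,g_B(t)\big]_+\,dt ,
\end{equation}
where $[x]_+=\max(x,0)$. The function $g_B$ decreases strictly to $g_B(1)=0$. The function $\Phi_B$ is continuous and decreases strictly from $1-t_0$ towards zero.

\begin{lemma}
\label{lem:hor}
If the solution~\eqref{data} is a black hole with $r>r_h$, then
\begin{equation}
\label{hor}
(1+y)\,\Phi_B(z)\ge1 .
\end{equation}
It is a non-extremal black hole with $r>r_h$ if and only if the inequality is strict. If equality holds and $zg_B=1$ somewhere in $(t_0,1)$, it is an extremal black hole with $r>r_h$.
\end{lemma}

{\it Proof.} At the radius $tr$ the field strength is $B/t^2$, so $u(tr)=u(r)[1-zg_B(t)]$. Integrating~\eqref{einstein} inward gives
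\begin{equation}
\label{inward}
\frac{t\,f(tr)}{u(r)}=\frac1{1+y}-\int_t^1\big[1-zg_B(t')\big]dt' .
\end{equation}
For a black hole the left side vanishes at $t_h=r_h/r>t_0$, and the integrand is nonnegative on $[t_h,1]$. This gives~\eqref{hor}. The inequality is strict exactly when the integrand is positive at $t_h$, that is, when the horizon is non-extremal.

Conversely, let $t$ decrease from $1$. As long as the integrand is positive, the integral in~\eqref{inward} grows, and its supremum over this range is $\Phi_B(z)$. If~\eqref{hor} is strict, $f$ therefore reaches zero at some $t_h>t_0$ where $u>0$. In the stated case of equality, $f$ first reaches zero where $u=0$. Outside the radius $r$ we have $u>0$, so $rf$ increases and $f$ stays positive. \hfill$\square$

Since $\Phi_B(z)<1$, the lemma gives $y>0$. So $f$ is increasing outside every black hole that obeys (H).

\subsection{Stable Orbits}

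For $k<2$, Eq.~\eqref{circ} shows that a photon sphere is stable exactly when $z$ exceeds
\begin{equation}
\label{zeta}
\zeta(B)=2-k-\frac{s}{3-k}.
\end{equation}
Stability thus bounds $z$ from below, while Lemma~\ref{lem:hor} bounds it from above.

\begin{theorem}
\label{thm:crit}
Assume (H) and let $0<B<B_{\max}$. Some black hole has a stable photon sphere at field strength $B$ if and only if
\begin{equation}
\label{crit}
k(B)<2\qquad\text{and}\qquad\big(3-k(B)\big)\,\Phi_B\big([\zeta(B)]_+\big)>1 .
\end{equation}
In that case let $Z$ be the root of $(3-k)\Phi_B(Z)=1$. The non-extremal black holes with this property are exactly those given by~\eqref{data} with $y=2-k$ and $[\zeta]_+<z<Z$. If $B_{\max}=\infty$ and $\rho/B$ is unbounded, then $z=Z$ gives an extremal black hole with the same property.
\end{theorem}

{\it Proof.} At a stable photon sphere we have $2-k=y>0$ and $z>[\zeta]_+$. Lemma~\ref{lem:hor} and the strict monotonicity of $\Phi_B$ give~\eqref{crit}. They also give $z<Z$ if the black hole is non-extremal.

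Conversely, \eqref{crit} implies that $Z$ exists and exceeds $[\zeta]_+$. For $y=2-k$ and $[\zeta]_+<z<Z$, Lemma~\ref{lem:hor} gives a non-extremal black hole, and~\eqref{circ} shows that $r$ is a stable photon sphere. If $B_{\max}=\infty$ and $w$ is unbounded, then $g_B\to\infty$ as $t\to0$. The last part of the lemma then applies at $z=Z$. \hfill$\square$

The test~\eqref{crit} contains neither the mass, nor the size of the charge, nor Newton's constant. Its last part also justifies the attention paid to extremal solutions in~\cite{HR}: when $B_{\max}=\infty$ and $\rho/B$ is unbounded, a theory has stable photon orbits if and only if its extremal black holes do.

Nothing is lost by defining stability through $V''>0$. Suppose that $V$ has a strict local minimum at $r_0>r_h$, possibly degenerate. At fixed $Q$ write $f=f_0-2M/r$, where $M$ is the integration constant. We have $Nr^2\dot V=u-(3-k)f$, so near $r_0$ the sign of $V'$ is that of $M-\mathcal{M}(r)$, where
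\begin{equation}
\mathcal{M}(r)=\frac r2\left(f_0-\frac{u}{3-k}\right).
\end{equation}
There are points arbitrarily close below $r_0$ with $\mathcal{M}>M$, and $\mathcal{M}(r_0)=M$. The mean value theorem then gives a nearby $r_1$ with $\mathcal{M}(r_1)>M$ and $\mathcal{M}'(r_1)<0$. The solution with integration constant $\mathcal{M}(r_1)$ has $f(r_h)<0<f(r_1)$, and its $rf$ increases beyond $r_h$. It is therefore a black hole with $V'(r_1)=0$ and $V''(r_1)>0$.

\subsection{Convex Refractive Index}

The kernel $g_B$ has a lower bound that is the same for all theories. Strict convexity gives $\rho(B/t^2)>\rho(B)+\rho'(B)B(t^{-2}-1)$ for $t<1$, which is equivalent to
\begin{equation}
\label{guniv}
g_B(t)>\tfrac12(1-t^2).
\end{equation}
Hence $\Phi_B(z)<1-z/3$ for $0<z\le2$. Suppose that $y\le2$ at some point outside a black hole. Then~\eqref{hor} gives $\Phi_B(z)\ge1/3>\Phi_B(2)$, so $z<2$. Using~\eqref{hor} once more, we find $1/(1+y)<1-z/3$, or
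\begin{equation}
(1+y)z<3y .
\end{equation}
At a photon sphere with $k\ge0$ we do have $y\le2$. Equations~\eqref{circ} and~\eqref{ks} then give
\begin{equation}
\label{key}
\frac{r^2V''}{V}<s+y(2-y)=s+k(2-k)=-\frac{4B^2N''}{N}.
\end{equation}
This proves the following result.

\begin{theorem}
\label{thm:convex}
Assume (H). If $N'\ge0$ and $N''\ge0$ at all field strengths that occur outside a black hole, then that black hole has exactly one photon sphere for this polarization, and it is unstable.
\end{theorem}

The convexity condition cannot be relaxed without further information on $\rho$. Let $N$ satisfy (H) with $B_{\max}=\infty$. Suppose that $N''<0$ at some $B$ where $0\le k<2$; points with $k\ge2$ are irrelevant, since no photon sphere lies there. Take $\rho_\epsilon=\epsilon\sqrt{\epsilon^2+B^2}-\epsilon^2$. As $\epsilon\to0$,
\begin{equation}
w=\epsilon-\epsilon^2/B+O(\epsilon^3),\qquad P=\epsilon^2/B+O(\epsilon^3).
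\end{equation}
So $g_B(t)\to(1-t^2)/2$, and $\Phi_B(z)\to1-z/3$ for $0\le z\le2$ by bounded convergence. By~\eqref{ks} and~\eqref{zeta}, with $y=2-k$,
\begin{equation}
\zeta=\frac{3y+4B^2N''/N}{1+y}<\frac{3y}{1+y}\le2 .
\end{equation}
Thus~\eqref{crit} holds for small $\epsilon$. The pair $(\rho_\epsilon,N)$ is realized by the second polarization on the magnetic backgrounds of
\begin{equation}
\cL=-\rho_\epsilon(B)+\frac{[N(B)-1]\,\rho_\epsilon'(B)}{2B^3}\,\cG^2,\qquad B=\sqrt{2\cF}.
\end{equation}
We do not claim that this Lagrangian is causal in other backgrounds.

In a duality-invariant theory it is enough to check $N_1$. Suppose that $N_1$ is convex with $N_1\ge N_1(0)=1$, and put $a=1/N_1$. Convexity gives $BN_1'/N_1\ge1-a$. Then~\eqref{selfdual} yields
\begin{equation}
\frac{BN_2'}{N_2}=2(1-a)\ge0,\qquad
\frac{B^2N_2''}{N_2}=2a\frac{BN_1'}{N_1}+2(1-a)(1-2a)\ge2(1-a)^2 ,
\end{equation}
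so Theorem~\ref{thm:convex} applies to both polarizations.

\section{Generalized Born-Infeld}
\label{sec:gbi}

Kruglov's Lagrangian~\cite{Kruglov} is
\begin{equation}
\label{LK}
\cL=\frac1\beta\left[1-\left(1+\frac{\beta\cF}{q}\right)^q\right].
\end{equation}
We take $\beta>0$, $q>0$ and magnetic charge. The second polarization has $N_2=1$ and is covered by Theorem~\ref{thm:convex}, so we study the first. With $X=\beta B^2/2q$ and $c=2q-1$,
\begin{equation}
\label{rhoK}
\rho=\frac{(1+X)^q-1}{\beta},\qquad \rho''=(1+X)^{q-2}(1+cX),\qquad N_1=\frac{1+X}{1+cX}.
\end{equation}
For $q\ge1/2$, (H) holds with $B_{\max}=\infty$. For $q<1/2$ it holds for $X<1/|c|$, which is the whole region where the effective metric is Lorentzian.

\subsection{The Born-Infeld Case and $q<1/2$}

For $q\le1/2$ we have $-1<c\le0$. Then $N_1$ is increasing and convex in $X$, and hence in $B$. By Theorem~\ref{thm:convex}, every black hole has exactly one photon sphere, and it is unstable. The same is true of the dyons of the full two-invariant BI theory, where $\rho$ is as in~\eqref{rhoK} with $q=1/2$ and $N_1=N_2=1+\beta B^2$. This proves, for all parameters, what was observed for BI black holes in~\cite{Guo}.

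The disagreement with~\cite{HR} comes from a normalization. The effective metric of~\cite{Novello} contains a factor $4$ because it is written in terms of $F_{\mu\nu}F^{\mu\nu}=4\cF$. In~\cite{HR} this factor is kept while the derivatives are taken with respect to $\cF$. This replaces $c$ by $8q-7$ in $N_1$, and makes $V$ negative for $r^4<(7-8q)\beta Q^2/2q$.

For example, $(q,\beta,Q)=(1/2,\,0.5,\,1.45)$ gives $V<0$ from the horizon out to $r\approx1.33$, and the reported orbit is at $r=1.122$. For $(1/4,\,0.1,\,1.4365)$ the two radii are $1.20$ and $1.081$. By~\eqref{radial}, a minimum with $V<0$ carries no circular ray of real energy.

\subsection{Estimates for $q>1/2$}

From~\eqref{ks} and~\eqref{rhoK},
\begin{equation}
\label{ksK}
k=4\left[\frac{X}{1+X}-\frac{cX}{1+cX}\right],\qquad
s=16\left[\frac{cX}{(1+cX)^2}-\frac{X}{(1+X)^2}\right].
\end{equation}
With $\Delta=(1+X)(1+cX)$ these read $k=4(1-c)X/\Delta$ and $s=4k(cX^2-1)/\Delta$. The identity $(cX^2-1)^2=\Delta^2-2(1+c)X\Delta+(1-c)^2X^2$ then gives, for $q\ne1$,
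\begin{equation}
\label{s2}
s^2=k^2\left(16-\frac{8q}{1-q}\,k+k^2\right).
\end{equation}

To bound $\Phi_B$ we write
\begin{equation}
\label{gP}
g_B(t)=\int_t^1\frac{P(B/t'^2)}{P(B)}\,\frac{dt'}{t'} .
\end{equation}
In this model $P=\Pi(X)/\beta B$, where
\begin{equation}
\Pi=1+(1+X)^{q-1}(cX-1),\qquad \Pi'=q(1+X)^{q-2}(1+cX).
\end{equation}
Hence $BP'/P=2\eta-1$ with $\eta\equiv X\Pi'/\Pi$. If $\eta\ge(2+\gamma)/4$ at all field strengths above $B$, then~\eqref{gP} gives
\begin{equation}
\label{ggamma}
g_B(t)\ge g^{(\gamma)}(t)\equiv\frac{t^{-\gamma}-1}{\gamma},\qquad g^{(0)}(t)\equiv-\ln t .
\end{equation}
The same holds with both inequalities reversed. Let $\Phi^{(\gamma)}$ be the integral~\eqref{Phi} with $t_0=0$ and kernel $g^{(\gamma)}$. Direct integration gives
\begin{eqnarray}
\Phi^{(2)}(z)&=&\frac{1-\tau}{1+\tau},\qquad\tau=\sqrt{\frac{z}{2+z}},\label{Phi2}\\
\Phi^{(1/4)}(z)&=&1-\frac{\tau+\tau^2+\tau^3}{3},\qquad\tau=\frac{4z}{1+4z},\label{Phi14}\\
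\Phi^{(0)}(z)&=&1-z\big(1-e^{-1/z}\big).\label{Phi0}
\end{eqnarray}

\begin{lemma}
\label{lem:eta}
Let $q>1/2$.
\begin{itemize}
\item[(a)] $\eta\ge1$ if $q\ge1$, and $\eta\le1$ if $q\le1$.
\item[(b)] $\eta\ge1/2$ if $q\ge2/3$, and $\eta\ge9/16$ if $q\ge7/10$.
\item[(c)] At fixed $Y=cX$, $\eta$ increases with $q$.
\item[(d)] $\eta\le2/3$ if $q\le2/3$ and $X\ge7$.
\end{itemize}
\end{lemma}

{\it Proof.} Define
\begin{equation}
\omega=\frac{X\Pi''}{\Pi'}=\frac{(q-2)X}{1+X}+\frac{cX}{1+cX}=\frac{(q-2)Y}{c+Y}+\frac{Y}{1+Y}.
\end{equation}
Since $\Pi(0)=0$,
\begin{equation}
\label{etaint}
\frac1{\eta(X)}=\int_0^1\exp\left[-\int_v^1\omega(v'X)\frac{dv'}{v'}\right]dv .
\end{equation}
So a constant lower or upper bound on $1+\omega$ is also a bound on $\eta$. At fixed $X$, $\omega$ increases with $q$, and it vanishes for $q=1$. This gives (a). Part (b) follows from
\begin{equation}
\omega\big|_{q=2/3}+\frac12=\frac{(X-3)^2}{6(1+X)(3+X)},\qquad
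\omega\big|_{q=7/10}+\frac7{16}=\frac{22X^2-115X+175}{80(1+X)(5+2X)},
\end{equation}
where the last numerator has negative discriminant. At fixed $Y$, $\omega$ also increases with $q$, so~\eqref{etaint} gives (c). For (d) we use
\begin{equation}
X\Pi'-q\Pi=q\left[\frac{1+(2-c)X}{(1+X)^{2-q}}-1\right].
\end{equation}
If $X\ge7$ and $q\le2/3$, then $1+(2-c)X\le2(1+X)\le(1+X)^{4/3}\le(1+X)^{2-q}$. Hence $\eta\le q\le2/3$. \hfill$\square$

\subsection{Stable Orbits for $1/2<q\le2/3$}
\label{sec:exist}

Here $0<c\le1/3$, so $k\ge7/10$ at $X=7$, while $k\to0$ as $X\to\infty$. Take the largest $X$ at which $k=7/10$. There $X\ge7$ and $s\ge0$. Since $q/(1-q)\le2$, Eqs.~\eqref{s2} and~\eqref{zeta} give
\begin{equation}
s\ge\frac7{10}\cdot\frac{23}{10},\qquad\zeta\le\frac{13}{10}-\frac7{10}=\frac35 .
\end{equation}
By Lemma~\ref{lem:eta}(d), $g_B\le g^{(2/3)}$. Keeping only the range $t\ge(7/10)^3$ in~\eqref{Phi}, we obtain
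\begin{equation}
\label{lower}
\Phi_B(z)\ge\int_{0.343}^1\left[1-\tfrac32z\big(t^{-2/3}-1\big)\right]dt=0.657-0.3645\,z ,
\end{equation}
where the decimals are exact. Therefore
\begin{equation}
(3-k)\,\Phi_B([\zeta]_+)\ge2.3\times0.4383=1.00809>1 .
\end{equation}
Also $\rho/B$ is unbounded. By Theorem~\ref{thm:crit}, both extremal and non-extremal black holes with a stable photon sphere exist.

For an explicit example take $q=2/3$ and $X=7$, so that $\beta B^2=28/3$, $\beta\rho=3$, $\Pi=5/3$, $y=13/10$ and $\zeta=3/5$. By~\eqref{data} and~\eqref{lower}, each $z$ with $0.6<z\le0.609$ gives a black hole with
\begin{equation}
\kappa^2Q=\frac{z\sqrt{84\beta}}{10+9z},\qquad
r_s=\left(\frac{3\beta Q^2}{28}\right)^{1/4},\qquad
f(r_s)=\frac{100}{23(10+9z)} .
\end{equation}
It has a stable photon sphere at $r_s>r_h$.

\subsection{No Stable Orbits for $q\ge7/10$}
\label{sec:nogo}

First let $7/10\le q<1$. Then $0<k<4$. The bracket in~\eqref{s2} decreases on this interval, and it is negative at $k=11/10$ whenever $2/3\le q<1$. Hence
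\begin{equation}
\label{krange}
0<k<11/10\qquad\text{for}\quad2/3\le q<1 .
\end{equation}
By Lemma~\ref{lem:eta}(b), $\Phi_B\le\Phi^{(1/4)}$. With $\tau$ as in~\eqref{Phi14}, the horizon condition~\eqref{hor} gives
\begin{equation}
\label{ybound}
y\ge4z\,\frac{1+\tau+\tau^2}{3+2\tau+\tau^2},\qquad\text{and so}\qquad
2z-y\le\frac{\tau(1+\tau)}{2(3+2\tau+\tau^2)}<\frac16 .
\end{equation}
At a photon sphere it follows that
\begin{equation}
(1+y)(y-z)>\tfrac12(3-k)\big(\tfrac{11}6-k\big)>0 .
\end{equation}
Since $q/(1-q)\ge7/3$, Eqs.~\eqref{circ} and~\eqref{s2} show that the orbit is unstable if
\begin{equation}
\mathcal{R}(k)=(3-k)^2\big(\tfrac{11}6-k\big)^2-4k^2\big(16-\tfrac{56}3k+k^2\big)
\end{equation}
is positive. In terms of $d=k-7/10$,
\begin{equation}
\mathcal{R}=\frac{478}{5625}-\frac{7261}{2250}\,d+d^2\left(\frac{88237}{900}+\frac{283}{5}\,d-3d^2\right).
\end{equation}
By~\eqref{krange} we have $|d|<7/10$, so the bracket exceeds $56$. Thus $\mathcal{R}>0.08-3.3|d|+56d^2$. This is positive because $3.3^2<4\times0.08\times56$.

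The case $q=1$ has $N_1=1$ and is covered by Theorem~\ref{thm:convex}.

For $q>1$, Eq.~\eqref{ksK} gives $k<0$ and $s<4$, so $y>2$ at a photon sphere. By Lemma~\ref{lem:eta}(a), $\Phi_B\le\Phi^{(2)}$. Then~\eqref{hor} and~\eqref{Phi2} give $\tau\le y/(2+y)$, which means $(1+y)z\le y^2/2$. Hence $(1+y)(y-z)\ge y+y^2/2>4>s$, and the orbit is unstable.

So for all $q\ge7/10$ every photon sphere is unstable.

\subsection{The Critical Exponent}

We now show that there is a single transition between $q=2/3$ and $q=7/10$.

\begin{lemma}
\label{lem:mono}
Let $2/3\le\tilde q<q<1$. If a black hole with exponent $q$ has a photon sphere with $V''\ge0$, then some black hole with exponent $\tilde q$ has a stable photon sphere.
\end{lemma}

{\it Proof.} Fix $q$ and the field strength $B$ of the given orbit. Regard $y>0$ as a free variable, and define $Z(y)$ and $D(y)$ by
\begin{equation}
(1+y)\,\Phi_B(Z)=1,\qquad D=(1+y)(y-Z).
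\end{equation}
We first show that $D$ is positive and increasing for $y\ge9/10$.

Put $x=3/(2y)$, so that $x^2<3$. Then
\begin{equation}
(3-x)e^x\ge(3-x)\left(1+x+\frac{x^2}2+\frac{x^3}6\right)=3+2x+\frac{x^2(3-x^2)}{6}\ge3+2x .
\end{equation}
By~\eqref{Phi0} this says that $(1+y)\Phi^{(0)}(2y/3)\le1$. Lemma~\ref{lem:eta}(b) gives $g_B\ge g^{(0)}$, so $Z\le2y/3$ and $D>0$.

Since $g_B$ is unbounded, there is a $t_1$ with $Zg_B(t_1)=1$. Put $G=\int_{t_1}^1g_B\,dt=-\Phi_B'(Z)$. By Lemma~\ref{lem:eta}(a), $w'=P/B$ is nonincreasing, so $g_B$ is a concave function of $t^{-2}$. Hence
\begin{equation}
Zg_B(t)\ge\frac{t^{-2}-1}{t_1^{-2}-1}\qquad\text{for}\quad t_1\le t\le1 .
\end{equation}
Integrating as in~\eqref{Phi2} gives $1/(1+y)\le(1-t_1)/(1+t_1)$, that is, $1-t_1\ge2/(2+y)$. Therefore
\begin{equation}
ZG=1-t_1-\frac1{1+y}\ge\frac{y}{(1+y)(2+y)},\qquad
(1+y)Z'=\frac1{(1+y)G}\le\frac{(2+y)Z}{y}.
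\end{equation}
It follows that
\begin{equation}
D'=1+2y-Z-(1+y)Z'\ge1+2y-\frac{2(1+y)Z}{y}\ge\frac{2y-1}{3}>0 .
\end{equation}

Now return to the given orbit, where $y=2-k>9/10$ by~\eqref{krange}. There $z\le Z(y)$, so $V''\ge0$ implies $s\ge D(y)>0$. The function $X/(1+X)^2$ increases up to $X=1$ and decreases afterwards. Since $cX<X$ and $s>0$, Eq.~\eqref{ksK} forces $X>1$.

In the model with exponent $\tilde q$, choose the point $\tilde X=cX/\tilde c>X$, which has the same value of $Y$. Equation~\eqref{ksK} gives $\tilde k>k$ and $\tilde s>s$. With~\eqref{krange}, the value $\tilde y=2-\tilde k$ lies in $(9/10,y)$. Lemma~\ref{lem:eta}(c) and~\eqref{gP} show that the new kernel is at most $g_B$. So $\tilde Z\ge Z$ and $\tilde D\le D$ as functions of $y$. Altogether,
\begin{equation}
\tilde D(\tilde y)\le D(\tilde y)<D(y)\le s<\tilde s .
\end{equation}
This says that $\tilde Z(\tilde y)>\tilde\zeta$. Since also $\tilde Z>0$, condition~\eqref{crit} holds. \hfill$\square$

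Let $I$ be the set of exponents for which stable photon spheres occur. We have shown that $(1/2,2/3]\subset I\subset(1/2,7/10)$. The set $I$ is open, because the inequalities~\eqref{crit} are strict and depend continuously on $q$ at fixed $X$. By Lemma~\ref{lem:mono} it is an interval $(1/2,q_*)$. The same lemma excludes $V''\ge0$ for $q_*<q<1$. We have therefore proved the following classification.

\begin{theorem}
\label{thm:kruglov}
There is a number $q_*$ with $2/3<q_*\le7/10$, independent of $\beta$ and $\kappa$, such that the following holds for the magnetic black holes of~\eqref{LK} with $\beta,q>0$.
\begin{itemize}
\item[(i)] Black holes with a stable photon sphere exist if and only if $1/2<q<q_*$. For each such $q$ there are extremal and non-extremal examples.
\item[(ii)] If $q\le1/2$ or $q>q_*$, every black hole has exactly one photon sphere for each polarization, and it is unstable.
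\end{itemize}
\end{theorem}

BI theory thus lies on the edge of the trapping range. It has no stable photon orbit, but any sufficiently small increase of its exponent produces one.

\subsection{A Causal Theory with the Same Orbits}

Nonlinear Lagrangians that depend on $\cF$ alone violate causality in some backgrounds~\cite{SPL,RTborn}. The stable orbits found above do not depend on this defect.

We use the following result of Russo and Townsend, stated in Eqs.~(2.32)--(2.34) of~\cite{RTbh}. A duality-invariant NLED is specified by one function $\mathfrak h(\sigma)$, and its energy density for parallel fields is $\rho=\mathfrak h(B^2/2)$. It is causal in all backgrounds if
\begin{equation}
0<\mathfrak h'\le1,\qquad\mathfrak h''\le0,\qquad\mathfrak h'+2\sigma\mathfrak h''>0 .
\end{equation}
For $1/2\le q\le1$, the choice
\begin{equation}
\label{hq}
\mathfrak h(\sigma)=\frac1\beta\left[\left(1+\frac{\beta\sigma}{q}\right)^q-1\right]
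\end{equation}
satisfies these conditions. Causal duality-invariant theories with this range of strong-field powers are considered in~\cite{RTbh}, and we do not claim the Hamiltonian as new.

This theory has the same $\rho$ and $N_1$ as in~\eqref{rhoK}, now for every charge ratio. By~\eqref{selfdual}, its second polarization has $N_2=(1+X)^{2(1-q)}$. For $q\le3/4$ this is a power, with exponent at least one, of the increasing convex function $\sqrt{1+\beta B^2/2q}$. So Theorem~\ref{thm:convex} applies. For $3/4<q<1$ we have $k=8(1-q)X/(1+X)$, and hence $s<0$. The first inequality in~\eqref{ybound} depends only on $\rho$ and gives $y\ge4z/3$. Thus $V''<0$ by~\eqref{circ}.

The second polarization therefore always has a single unstable photon sphere. The causal theory~\eqref{hq} has electric, magnetic and dyonic black holes with stable photon orbits exactly when $1/2<q<q_*$.

\section{Power-law NLED}
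\label{sec:power}

For $\cL=-\cF^q$~\cite{HM} with magnetic charge, we have
\begin{equation}
\rho=(B^2/2)^q,\qquad N_1=\frac1{2q-1},\qquad N_2=1 .
\end{equation}
Assumption (H) holds exactly when $q>1/2$, which is also when the effective metric is Lorentzian. Both indices are constant. By Theorem~\ref{thm:convex}, every black hole has exactly one photon sphere, and it is unstable. Its radius is the same for the two polarizations.

\section{Ayon-Beato-Garcia Black Hole}
\label{sec:abg}

The Bardeen metric, $f=1-2Mr^2/(r^2+Q^2)^{3/2}$, is a magnetic solution of the ABG model~\cite{ABG}. The energy density of that model is
\begin{equation}
\rho\propto\left(\frac{\xi}{1+\xi}\right)^{5/2},\qquad\xi=Q_0B ,
\end{equation}
where the constant $Q_0$ in the Lagrangian equals $Q$ for the Bardeen solution. Since $\rho'\propto\xi^{3/2}(1+\xi)^{-7/2}$, Eq.~\eqref{indices} gives
\begin{equation}
N_1=\frac{2(1+\xi)}{3-4\xi},\qquad N_2=1 .
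\end{equation}
This agrees with the effective metric of~\cite{Guo} and differs from the one used in~\cite{HR}.

Assumption (H) holds for $\xi<3/4$, and $N_1$ is increasing and convex there. The Bardeen function $f$ has its minimum at $r^2=2Q^2$, so its outer horizon obeys $r_h^2\ge2Q^2$. Hence $\xi\le1/2$ throughout the exterior. By Theorem~\ref{thm:convex}, every Bardeen black hole, including the extremal one, has exactly one photon sphere for each polarization, and it is unstable. This proves the corresponding observation of~\cite{Guo}.

\section{Conclusion}
\label{sec:concl}

For NLED with convex energy density, the existence of black holes with stable photon orbits is decided by the inequality~\eqref{crit}. When it holds, Eq.~\eqref{data} lists the black holes concerned. Where the squared refractive index is nondecreasing, a stable orbit can lie only at a field strength at which it is strictly concave.

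This settles the question for the three models of~\cite{HR} in the ranges considered. The BI, power-law and Bardeen black holes have one unstable photon sphere per polarization. The Kruglov model has stable orbits exactly for $1/2<q<q_*$, where the refractive index rises steeply and then saturates. These orbits persist in a fully causal theory.

The number $q_*$ is fixed by~\eqref{crit}, but we have only located it in $(2/3,7/10]$ and have no closed form for it. We have not classified negative $q$ or $\beta$, or solutions whose exterior violates (H). Our analysis is confined to geometric optics, and the effect of the trapping on wave decay and on nonlinear stability remains open.

\end{document}
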